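# An adiabatic theorem for the Gross–Pitaevskii equation with exponential accuracy over exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlinear Schrödinger equations with a slowly varying linear part and a nonlinearity of order one. Under a Krein gap condition and Gevrey time dependence, we show that solutions follow a corrected stationary state with exponentially small error. For bounded driving this holds for exponentially long times. The gap condition covers nondegenerate ground states of any size, and also nonresonant excited states. Existence of the solution is part of the conclusion, and no dispersive estimate is used. For $C^2$ time dependence and a sudden start, we also prove an $O(\varepsilon)$ bound in the operator graph norm, with an explicit phase.

## 1. Introduction

We consider
$$i\varepsilon\Psi'=H_s\Psi+g(|\Psi|^2)\Psi,\qquad \|\Psi\|_{L^2}=1, \tag{1}$$
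where $\Psi'=\partial_s\Psi$ and $g$ is a real polynomial. The Gross–Pitaevskii equation is the case $H_s=-\Delta+V_s$, $g(\rho)=b\rho$. Small mass corresponds to small $|b|$.

### Known results

* Gang and Grech [GG] treat $\mathbb R^3$, small $|b|$, and decaying potentials with exactly one bound state and no zero resonance. The solution follows the ground state on $0\le s\le1$ with error $O(\varepsilon)$ in $H^2$. The phase contains an undetermined bounded term.
* Bachmann and Schraven [BS] have the strongest result for large ground states. They treat every $b>0$ and confining potentials on $\mathbb R^3$. They obtain error $O(\varepsilon)$ in the energy norm on $0\le s\le 1$, with the exact phase. Their theorem is unconditional for smooth subquadratic traps and for $W^{1,\infty}$ perturbations of smooth polynomially growing traps. For other traps it assumes that the solution exists.
* Sparber [Sp] treats couplings that vanish with $\varepsilon$. Fermanian Kammerer and Joye [FJ] obtain $O(\varepsilon)$, also for excited states, for small nonlinearities depending on finitely many coordinates. That class excludes (1).

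Exponential estimates are classical for linear equations [JP, Nen]. Exponentially accurate almost invariant slow manifolds are known for analytic Hamiltonian systems [Nei, KW].

### What is new

Theorem A improves the accuracy from $\varepsilon$ to $\exp(-c\varepsilon^{-1/\alpha})$ for driving of Gevrey class $\alpha$. For bounded driving it extends the time interval from $[0,1]$ to $[0,\exp(c\varepsilon^{-1/\alpha})]$. It covers excited states and attractive interactions, and it proves existence for rough traps. Here is a special case.

**Corollary.** *Let $\Omega\subset\mathbb R^d$, $d\le3$, be open and connected. Let $0\le V\in L^1_{\rm loc}$ be such that the Dirichlet operator $-\Delta+V$ has compact resolvent. Let $g(\rho)=b\rho$ with any $b>0$, and let $H_s=-\Delta+V+v_s$ with $v_s$ real. Assume, for some $\alpha>1$,*
$$\sup_{s\ge0}\|\partial_s^kv_s\|_\infty\le C^{k+1}k!^\alpha\quad(k\ge0).$$
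*Call a time flat if all $\partial_s^kv_s$, $k\ge1$, vanish there, and assume that $s=0$ is flat.*

*Then, for small $\varepsilon$, the solution starting at the ground state exists up to time $\exp(c\varepsilon^{-1/\alpha})$. Up to a phase, its graph-norm distance from the instantaneous ground state is $O(\varepsilon)$ on this whole interval. At every flat time in the interval the distance is at most $\exp(-c\varepsilon^{-1/\alpha})$.*

Theorem B treats $C^2$ driving. It gives the estimate of [GG] with no decay assumption, no resonance assumption and no restriction on the number of bound states, and it identifies the phase. It also upgrades both unconditional theorems of [BS] from the energy norm to the graph norm.

Two restrictions should be noted. We assume a fixed operator domain, whereas the conditional theorem of [BS] needs only a fixed form domain. For excited states we need prepared data, as provided for example by a drive that starts at rest.

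## 2. Setting and results

Let $\mathcal H=L^2(X;\mathbb C)$, with $X$ a $\sigma$-finite measure space. The inner product is antilinear in the first slot, and $(u,v)=\operatorname{Re}\langle u,v\rangle$. Let $I=[0,1]$ or $[0,\infty)$. Constants are independent of $s\in I$ and of $\varepsilon$, which is always sufficiently small. We assume throughout:

**(H)** The operators $H_s\ge-C$ are self-adjoint on a common domain $D$. Their graph norms are uniformly equivalent to $\|u\|_D=\|u\|+\|H_0u\|$. Moreover $H\in C_b^2(I;\mathcal B(D,\mathcal H))$, and
$$\|u\|_\infty\le C\|u\|^{1/4}\|u\|_D^{3/4}. \tag{2}$$

*Solutions* are taken in the class $Z=C(D)\cap C^1(\mathcal H)$. For $\alpha\ge1$ we also use:

**(G$_\alpha$)** $\ \sup_s\|H_s^{(k)}\|_{D\to\mathcal H}\le C^{k+1}k!^\alpha$ for all $k\ge 0$.

A *branch* is a bounded $C^1$ curve $\varphi:I\to D$ with
$$H_s\varphi+g(|\varphi|^2)\varphi=\lambda_s\varphi,\qquad\|\varphi\|=1,\qquad\langle\varphi,\varphi'\rangle=0. \tag{3}$$
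The last condition is a choice of phase.

Fix $\kappa>0$. For a unit vector $\Phi\in D$ and $\Lambda\in\mathbb R$, put $P=|\Phi\rangle\langle\Phi|$, $Q=1-P$, and
$$h=H_s+g(|\Phi|^2)-\Lambda,\qquad Ku=2g'(|\Phi|^2)\,\Phi\operatorname{Re}(\bar\Phi u),\qquad M=h+QKQ+\kappa P. \tag{4}$$
The operator $M$ is real-linear and self-adjoint for $(\cdot,\cdot)$. Unless stated otherwise, $(\Phi,\Lambda)=(\varphi_s,\lambda_s)$. Then $M=M_s$ commutes with $Q$, and its part on $\varphi_s^\perp$ is half the constrained Hessian of the energy. The term $\kappa P$ is only a convenience.

**(Pos)** There is $\gamma>0$ such that $(u,M_su)\ge\gamma\|u\|^2$ for all $u\in D$ with $\langle\varphi_s,u\rangle=0$.

This says that $\varphi_s$ is a nondegenerate local minimizer. To state a weaker condition, write a real-linear operator as $Tu=T_1u+T_2\bar u$ with $T_j$ complex-linear. On $\mathcal H^2$ set
$$T^\sharp=\begin{pmatrix}T_1&T_2\\-\bar T_2&-\bar T_1\end{pmatrix},\qquad\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \mathbf u=\begin{pmatrix}u\\ \bar u\end{pmatrix},$$
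where $\bar T_ju=\overline{T_j\bar u}$. The equation $i\varepsilon u'=Tu$ is equivalent to $i\varepsilon\mathbf u'=T^\sharp\mathbf u$. The Bogoliubov operator $\mathcal L_s=M_s^\sharp$ has domain $\mathbf D=D\oplus\bar D$, and $\sigma\mathcal L_s$ is self-adjoint.

**(Kr)** For some $\kappa,\gamma>0$ and every $s$, there is a bounded involution $S_s$ commuting with $\mathcal L_s$ such that:

* $\sigma S_s$ is self-adjoint and $c\le\sigma S_s\le C$;
* the spectra $\Sigma_s^\pm$ of $\mathcal L_s$ on $\ker(S_s\mp1)$ satisfy $\pm\Sigma_s^\pm\subset[-C,\infty)$;
* the sets $\Sigma_s^+$, $\Sigma_s^-$ and $\{0\}$ have mutual distance at least $\gamma$.

This is a uniform version of Krein's strong stability condition: frequencies of opposite Krein signature do not meet. Negative-energy modes, continuous spectrum, and crossings within $\Sigma^+_s$ are all allowed. Lemma 4 shows that (Pos) implies (Kr).

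**Theorem A.** *Assume (G$_\alpha$), and let $\varphi$ be a branch satisfying (Kr). There are $c,C>0$, unit vectors $\Phi^\varepsilon_s\in D$, and real numbers $\Lambda_s^\varepsilon$ with the following properties. Put $\mu=\exp(-c\varepsilon^{-1/\alpha})$. Put $\omega(s)=1+s$ if $\sup_s\|H_s'\|_{\mathcal H\to\mathcal H}<\infty$, and $\omega(s)=e^{Cs}$ otherwise.*

*(a) For all $s\in I$,*
$$\|\Phi^\varepsilon_s-\varphi_s-\varepsilon M_s^{-1}(i\varphi_s')\|_D\le C\varepsilon^2 .$$
*If $H_s^{(k)}=0$ for all $k\ge1$ at some $s$, then $\Phi_s^\varepsilon=\varphi_s$.*

*(b) Let $T\in I$, $\delta>0$ and a unit vector $\Psi_0\in D$ satisfy*
$$\|\Psi_0-\Phi_0^\varepsilon\|_D+(1+T)\mu\le\delta,\qquad(1+T)\,\omega(T)\,\delta\le c\varepsilon .$$
*Then (1) has a unique solution on $[0,T]$. For a real function $\theta$,*
$$\|\Psi_s-e^{-i\theta(s)/\varepsilon}\Phi_s^\varepsilon\|_D\le C\omega(s)\delta,\qquad\Big|\theta(s)-\int_0^s\Lambda^\varepsilon\Big|\le C(\varepsilon+s)\delta .$$

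*(c) In particular, if $\Psi_0=\Phi_0^\varepsilon$, then*
$$\big\|\Psi_s-e^{-\frac i\varepsilon\int_0^s\Lambda^\varepsilon}\Phi_s^\varepsilon\big\|_D\le\mu^{1/4}\qquad\text{for all }s\in I\text{ with }\omega(s)\le\mu^{-1/4}.$$

*If (G$_\alpha$) is replaced by $H\in C_b^\infty$, then (a) and (b) hold with $\mu=\varepsilon^k$ for any fixed $k\ge2$.*

By (a), the distance from $\Phi^\varepsilon_s$ to the phase orbit of $\varphi_s$ has exact order $\varepsilon$ wherever $\varphi_s'\ne0$. So the correction to $\varphi$ cannot be omitted in (c).

For a sudden start we use a weak local-in-time estimate, which is automatic for the operators of Section 7 in dimensions one and two.

**(St)** There are self-adjoint operators $A_s\ge1$ with $\|A_s-H_s\|_{\mathcal H\to\mathcal H}\le C$ and
$$\int_0^1\|e^{-itA_s}\mathbf 1_{[1,E]}(A_s)w\|_\infty\,dt\le CE^{1/2}\|w\|\qquad(E\ge1).$$

**Theorem B.** *Let $I=[0,1]$, assume (St), and let $\varphi$ be a branch satisfying (Pos). The solution with $\Psi_0=\varphi_0$ exists on $[0,1]$, and*
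$$\sup_s\Big\|\Psi_s-\exp\Big(-\frac i\varepsilon\int_0^s\lambda-i\int_0^s\zeta\Big)\varphi_s\Big\|_D\le C\varepsilon,\qquad\zeta=\big(K\varphi,M^{-1}(i\varphi')\big).$$
*If $H_s$ and $\varphi_s$ are real, then $\zeta=0$.*

A nonlinear correction to Berry's phase, of the kind given by $\zeta$, was predicted in [LF].

The proof of Theorem A has two constructions. The first gives an approximate solution with exponentially small residual. With Gronwall's inequality alone, this would reach only $s\lesssim\varepsilon^{-1/\alpha}$. The second gives a norm equivalent to the $L^2$ norm which the linearized flow conserves up to exponentially small errors. This yields the long time scale.

## 3. Preliminaries

**Lemma 1.** *Equation (1) is locally well posed in $Z$ and conserves $\|\Psi\|$. A solution continues as long as $\|\Psi\|_D$ stays bounded.*

*Proof.* We use Kato's method of differentiating in time [K]. For $F\in C^1(\mathcal H)$ and data in $D$, the equation $i\varepsilon\psi'=H_s\psi+F$ has a unique solution in $Z$ [P, Ch. 5, Thm. 5.3]. The $L^2$ estimate for difference quotients gives
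$$\|\psi'(s)\|\le\|\psi'(s_0)\|+\varepsilon^{-1}\int_{s_0}^s(C\|\psi\|_D+\|F'\|).$$
The equation gives $\|\psi\|_D\le C(\varepsilon\|\psi'\|+\|F\|+\|\psi\|)$. Hence, on an interval of length $\tau\le1$,
$$\|\psi\|_Z\le C_\varepsilon\big(\|\psi(s_0)\|_D+\|F(s_0)\|+\tau\sup\|F'\|\big).$$
Since $D\subset L^\infty$, the map $\psi\mapsto g(|\psi|^2)\psi$ is Lipschitz from bounded subsets of $Z$ to $C^1(\mathcal H)$. The Picard map is therefore a contraction on a ball of functions with the given initial value. The time $\tau$ depends only on $\varepsilon$ and $\|\psi(s_0)\|_D$. Uniqueness and conservation of the norm follow from the $L^2$ identity. ∎

### Regularity of the branch

Under (Kr), $\mathcal L_s$ is symmetric for the equivalent inner product $\langle\cdot,\sigma S_s\cdot\rangle$. It is a bounded perturbation of a self-adjoint operator, so $\mathcal L_s\pm it$ is invertible for large $t$. Thus it is self-adjoint for that inner product, and
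$$\|(\mathcal L_s-z)^{-1}\|\le C/\operatorname{dist}(z,\Sigma_s^+\cup\Sigma_s^-). \tag{5}$$
In particular $\|M_s^{-1}\|_{\mathcal H\to D}\le C$. Differentiating (3) and applying $Q$ gives
$$\varphi'=-M^{-1}QH'\varphi. \tag{6}$$
Since $\lambda=\langle\varphi,H\varphi+g(|\varphi|^2)\varphi\rangle$, it follows that $\varphi\in C_b^2(I;D)$. Likewise $\varphi\in C_b^\infty$ if $H\in C_b^\infty$.

For a smooth Banach-valued function $y$, define
$$|y|_\rho=\sup_s\sum_{k\ge0}\frac{\rho^k\|y^{(k)}(s)\|}{k!^\alpha}.$$
By Leibniz' rule this norm is submultiplicative for bounded bilinear products. The same is true at each fixed $s$, and for the sums truncated at $k\le n$.

Under (G$_\alpha$), $|\varphi|_\rho$ and $|M^{-1}|_\rho$ are finite for small $\rho$. To see this, fix $s$ and write $|\cdot|_{\rho,n}$ for the truncated sum at $s$. Suppose $|\varphi-\varphi_s|_{\rho,n}\le\delta$, which holds for $n=0$. Then $|M-M_s|_{\rho,n}\le C(\delta+\rho)$. For small $\delta$ and $\rho$, a Neumann series gives $|M^{-1}|_{\rho,n}\le C$. By (6),
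$$|\varphi-\varphi_s|_{\rho,n+1}\le\rho|\varphi'|_{\rho,n}\le C\rho\le\delta$$
for small $\rho$. This closes the induction, uniformly in $s$ and $n$.

### Removing the phase

A *frame* is a pair $(\Phi,\Lambda)\in C_b^1(I;D\times\mathbb R)$ with $\|\Phi\|=1$, whose residual $r=i\varepsilon\Phi'-h\Phi$ is $C^1$ in $\mathcal H$ and satisfies
$$\langle\Phi,r\rangle=0,\qquad\varrho:=\sup_s(\|r\|+\|r'\|)\le1 .$$
In this subsection the operators (4) belong to the frame. Our frames will be bounded in $C^1_b$ uniformly in $\varepsilon$. The *stationary frame* $(\varphi,\lambda)$ has $r=i\varepsilon\varphi'$.

Let $u\in Z$ be small in $D$, with $\langle\Phi,u\rangle=0$. Put
$$a=(1-\|u\|^2)^{1/2},\qquad y=a\Phi+u,\qquad q=g(|y|^2)-g(|\Phi|^2).$$
If $\theta'=\Lambda+\nu$ is real, then $e^{-i\theta/\varepsilon}y$ solves (1) exactly when the defect
$$\mathcal R=i\varepsilon y'-hy-(q-\nu)y$$
vanishes. Differentiating $\langle\Phi,u\rangle=0$ gives $\langle\Phi,i\varepsilon u'-hu\rangle=\langle r,u\rangle$. Therefore
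$$\langle\Phi,\mathcal R\rangle=i\varepsilon a'+\langle r,u\rangle-\langle\Phi,qy\rangle+\nu a .$$
The real part vanishes exactly when
$$\nu=\nu(u):=a^{-1}\big[(\Phi,qy)-(r,u)\big].$$
Also $\operatorname{Im}\langle y,\mathcal R\rangle=0$, because $\|y\|=1$. With $\nu=\nu(u)$ we obtain
$$Q\mathcal R=i\varepsilon u'-Mu-N(u)+r,\qquad\mathcal R=Q\mathcal R-ia^{-1}\operatorname{Im}\langle u,Q\mathcal R\rangle\,\Phi, \tag{7}$$
where
$$N(u)=Q(qy-Ku)-\nu(u)u+\langle r,u\rangle\Phi+(1-a)r .$$

Every solution near the phase orbit of $\Phi$ can be written as $\Psi=e^{-i\theta/\varepsilon}(a\Phi+u)$, and then
$$i\varepsilon u'=Mu+N(u)-r,\qquad\theta'=\Lambda+\nu(u). \tag{8}$$

Expand $qy-Ku$ in $u$, $\bar u$ and $a-1$. Each monomial is at least quadratic in $(u,\bar u)$ or contains the factor $a-1=O(\|u\|^2)$. Put $m(u)=\|u\|+\|u\|_\infty+\varrho$. Hölder's inequality gives
$$\|N(u)\|\le Cm(u)\|u\|,\qquad\Big\|\frac d{ds}N(u)\Big\|\le Cm(u)(\|u\|+\|u'\|). \tag{9}$$
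For $\xi$ in a bounded subset of $D$, it also gives
$$|(\xi,N(u))|+|\nu(u)-(K\Phi,u)|\le C(\|u\|+\varrho)\|u\|. \tag{10}$$
Finally, on a small ball of $D$, the formula for $N$ defines a map that is Lipschitz in $(s,u)$ for the $L^2$ norm.

## 4. Sign operators and linear estimates

Let $x_1<\dots<x_m$ be real numbers, with $m$ odd. We call them *cuts*. The function
$$\chi(z)=\sum_j(-1)^{j-1}\operatorname{sgn}(\operatorname{Re}z-x_j)$$
takes the values $\pm1$ off the lines $\operatorname{Re}z=x_j$. Put $\mathcal L^0=(H_s+c_0)^\sharp$, where $c_0$ is chosen so that $H_s+c_0\ge1+\max|x_j|$.

**Lemma 2.** *Let $\mathcal T=\mathcal L^0+B$, with $B$ bounded and $\sigma B$ self-adjoint. Suppose the lines $\operatorname{Re}z=x_j$ lie in the resolvent set of $\mathcal T$. Then*
$$S(\mathcal T)=\sigma-\frac1\pi\sum_j(-1)^{j-1}\int_{\mathbb R}(\mathcal T-z)^{-1}B(\mathcal L^0-z)^{-1}\Big|_{z=x_j+it}\,dt \tag{11}$$
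*is a bounded involution commuting with $\mathcal T$, and $\sigma S(\mathcal T)$ is self-adjoint. If $\sigma S(\mathcal T)>0$, then $S(\mathcal T)$ is the only bounded involution $\tilde S$ commuting with $\mathcal T$ such that $\sigma\tilde S>0$.*

*Proof.* The integrand is $O((1+|t|)^{-2})$. The resolvent identity and the spectral theorem for $\mathcal L^0$ give
$$S(\mathcal T)=\operatorname*{s-lim}_{R\to\infty}\frac1\pi\sum_j(-1)^{j-1}\int_{-R}^R(\mathcal T-x_j-it)^{-1}dt. \tag{12}$$
So $S(\mathcal T)$ commutes with the resolvent of $\mathcal T$, and with every bounded operator that commutes with this resolvent. Since $\mathcal T^*=\sigma\mathcal T\sigma$, the operator $\sigma S(\mathcal T)$ is self-adjoint.

Next, replace $H_s+c_0$ by $\min(H_s+c_0,n)$. This gives bounded operators $\mathcal L_n^0$ and $\mathcal T_n=\mathcal L^0_n+B$. The resolvents of $\mathcal L^0_n$ converge in norm, uniformly on the lines. The operators $1+B(\mathcal L^0-z)^{-1}$ are uniformly invertible there. Hence, for large $n$, the resolvents of $\mathcal T_n$ exist on the lines, are uniformly $O((1+|t|)^{-1})$, and converge in norm.

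For the bounded operator $\mathcal T_n$, formula (11) gives the Riesz–Dunford function $\chi(\mathcal T_n)$, whose square is $1$. Dominated convergence gives $S(\mathcal T)^2=1$.

Finally, any $\tilde S$ as in the statement commutes with $S(\mathcal T)$. If they differ, they have a joint eigenvector $x$ with opposite eigenvalues. Then $\langle x,\sigma x\rangle$ is both positive and negative, which is impossible. ∎

**Lemma 3.** *Assume (Kr). There is $\delta_0>0$ with the following properties.*

*(i) If $\sigma B$ is self-adjoint and $\|B\|\le\delta_0$, then $\mathcal L_s+B$ satisfies the conditions of (Kr), with uniform constants and a unique involution $\mathcal S_s(B)$.*

*(ii) The function $S_s=\mathcal S_s(0)$ belongs to $C_b^1(I;\mathcal B(\mathcal H^2))$.*

*(iii) Under (G$_\alpha$) there is $\rho_0>0$ with $|S|_{\rho_0}+|S'|_{\rho_0}\le C$. If $\rho\le\rho_0$ and the functions $B_1,B_2$ take values as in (i), with $|B_j|_\rho\le\delta_0$, then*
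$$|\mathcal S(B_1)-\mathcal S(B_2)|_\rho\le C|B_1-B_2|_\rho .$$

*Proof.* Fix $s_0$. With $C$ as in (Kr), adjoin the point $\pm(C+\gamma)$ to $\Sigma^\pm_{s_0}$. As cuts, take the midpoints of those gaps that have one endpoint in each of the two sets. These gaps have length at least $\gamma$ and lie in $[-C-\gamma,C+\gamma]$. Their number is thus uniformly bounded. It is odd, and $\chi=\pm1$ on $\Sigma_{s_0}^\pm$. By (12) and the spectral theorem, $S(\mathcal L_{s_0})=S_{s_0}$.

Write $R_s=(\mathcal L_s-z)^{-1}$ for $z=x_j+it$. By (5),
$$\|R_{s_0}\|\le C(1+|t|)^{-1},\qquad\|R_{s_0}\|_{\mathcal H^2\to\mathbf D}\le C.$$
For $s$ near $s_0$ we therefore have
$$R_s=R_{s_0}\sum_{k\ge0}\big(-(\mathcal L_s-\mathcal L_{s_0})R_{s_0}\big)^k .$$
So $R_s$ and $R_s'$ are $O((1+|t|)^{-1})$ in $\mathcal B(\mathcal H^2)$. Under (G$_\alpha$) the same bound holds for the $\rho$-norm of $R$ at $s_0$ when $\rho$ is small, because that of $\mathcal L-\mathcal L_{s_0}$ is $O(\rho)$. The resolvent of $\mathcal L^0_s$ obeys the same bounds.

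The difference $\mathcal L_s-\mathcal L_s^0$ is $C_b^1$, respectively Gevrey, with values in $\mathcal B(\mathcal H^2)$. Hence (11) gives the asserted regularity of $S(\mathcal L_s)$ at $s_0$, with uniform bounds. Furthermore,
$$S(\mathcal L_s+B)-S(\mathcal L_s)=\frac1\pi\sum_j(-1)^{j-1}\int\sum_{k\ge1}R_s(-BR_s)^k\,dt .$$
Every term contains at least two resolvents. This proves the Lipschitz bound, both in operator norm and in the $\rho$-norm at $s_0$.

In particular $\sigma S(\mathcal L_s+B)\ge c$ for $s$ near $s_0$ and small $B$. By the uniqueness in Lemma 2, this involution does not depend on $s_0$ or on the cuts, and it equals $S_s$ when $B=0$. Call it $\mathcal S_s(B)$.

The operator $\mathcal L_s+B$ is self-adjoint for the corresponding inner product, and $\mathcal S_s(B)=\chi(\mathcal L_s+B)$. By (5), its spectrum lies within $C\|B\|$ of that of $\mathcal L_s$. This completes (i). ∎

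**Lemma 4.** *(Pos) implies (Kr).*

*Proof.* The operator $\mathcal M=\sigma\mathcal L_s$ is the complexification of $M_s$. So $\mathcal M\ge\gamma_1:=\min(\gamma,\kappa)$. For real $t$, the operator
$$(\mathcal L_s-it)^{-1}\sigma=(\mathcal M-it\sigma)^{-1}$$
therefore exists, has norm at most $1/\gamma_1$, and has nonnegative real part.

Apply Lemma 2 with the single cut $0$. By (11), $\|S\|\le C$. By (12), $S\sigma\ge0$, and so $\sigma S\ge0$. Since $(\sigma S)^{-1}=S\sigma$, we get $\sigma S\ge1/C$. For the corresponding inner product, $\mathcal L_s$ is self-adjoint and $S=\operatorname{sgn}\mathcal L_s$. As $\|\mathcal L_s^{-1}\|\le1/\gamma_1$, we have $\pm\Sigma_s^\pm\subset[\gamma_1,\infty)$. ∎

**Lemma 5.** *Let $M$ belong to a frame. Let $S\in C^1(I;\mathcal B(\mathcal H^2))$ preserve $\mathbf D$ and satisfy*
$$c\le\sigma S\le C,\qquad\|i\varepsilon S'-[M^\sharp,S]\|\le\beta .$$
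*Put $[u]_s=\langle\mathbf u,\sigma S_s\mathbf u\rangle^{1/2}\simeq\|u\|$. If $u\in Z$ solves $i\varepsilon u'=Mu+F$ with $F\in C^1(\mathcal H)$, then for $s\ge s_1$,*
$$[u]_s\le[u]_{s_1}+\frac C\varepsilon\int_{s_1}^s(\beta\|u\|+\|F\|), \tag{13}$$
$$[u']_s\le[u']_{s_1}+\frac C\varepsilon\int_{s_1}^s(\beta\|u'\|+\|M'u\|+\|F'\|). \tag{14}$$

*Proof.* Since $\sigma M^\sharp$ is symmetric,
$$i\varepsilon\frac d{ds}[u]_s^2=\big\langle\mathbf u,\sigma(i\varepsilon S'-[M^\sharp,S])\mathbf u\big\rangle+O(\|F\|\|u\|).$$
This gives (13). The quotient $(u(s+\tau)-u(s))/\tau$ solves the same equation with forcing
$$\tau^{-1}(M_{s+\tau}-M_s)u(s+\tau)+\tau^{-1}(F(s+\tau)-F(s)).$$
Apply (13) to it and let $\tau\to0$ to obtain (14). ∎

## 5. Proof of Theorem A

We use iteration with optimal truncation, in the manner of [Nei]. Step 2 adapts the iterated projections of linear adiabatic theory [JP, Nen] to the indefinite metric $\sigma$.

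Fix a small $\rho_0$, and let $n_*=\lfloor c_1\varepsilon^{-1/\alpha}\rfloor$. For $0\le n\le2n_*+2$, write $|\cdot|_{(n)}$ for the Gevrey norm of radius $\rho_0e^{-n/n_*}$. Since $\sup_k(k+1)^\alpha e^{-k/n_*}\le Cn_*^\alpha$,
$$\varepsilon|y'|_{(n+1)}\le\eta|y|_{(n)},\qquad\eta=Cc_1^\alpha. \tag{15}$$
We take $c_1$ small, and then $c$ so small that $2^{-n_*}\le\mu$.

Let $n_0\le n_*+1$. Suppose that for $n\ge n_0$ a map $\mathcal F$ satisfies
$$|\mathcal F(0)|_{(n+1)}\le C\varepsilon,\qquad|\mathcal F(y)-\mathcal F(z)|_{(n+1)}\le\tfrac12|y-z|_{(n)}, \tag{16}$$
whenever $|y|_{(n)}$ and $|z|_{(n)}$ are below a fixed small constant. By induction, the iterates $y_k=\mathcal F^k(0)$ satisfy
$$|y_k|_{(n_0+k)}\le2C\varepsilon,\qquad|y_{k+1}-y_k|_{(n_0+k+1)}\le C\varepsilon2^{-k}.$$
Thus $y=y_{n_*}$ satisfies
$$|y|_{(n_0+n_*)}\le 2C\varepsilon,\qquad|\mathcal F(y)-y|_{(n_0+n_*+1)}\le C\varepsilon\mu. \tag{17}$$

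### Step 1: the corrected state

In the stationary frame, consider the map on $D$-valued functions
$$\mathcal F(w)=M^{-1}Q\big(i\varepsilon\varphi'+i\varepsilon w'-N(w)\big).$$
Its values are orthogonal to $\varphi$. The map $N$ is built from bounded multilinear maps with Gevrey coefficients and from the power series $(1-\|w\|^2)^{\pm1/2}$. It vanishes at $0$, and its linear part is $O(\varepsilon)$. Hence
$$|N(w)-N(z)|_{(n)}\le C\big(\varepsilon+|w|_{(n)}+|z|_{(n)}\big)|w-z|_{(n)}.$$
Together with (15), this proves (16) with $n_0=0$.

Let $w$ be the iterate in (17), and set
$$\Phi^\varepsilon=(1-\|w\|^2)^{1/2}\varphi+w .$$
By (7), its defect satisfies $Q\mathcal R=M(\mathcal F(w)-w)$, and $|\mathcal R|_{(n_*+1)}\le C\varepsilon\mu$. The number $\langle\Phi^\varepsilon,\mathcal R\rangle$ is real. Put
$$\Lambda^\varepsilon=\lambda+\nu(w)-\langle\Phi^\varepsilon,\mathcal R\rangle .$$
Then $(\Phi^\varepsilon,\Lambda^\varepsilon)$ is a frame, with residual $\mathcal R-\langle\Phi^\varepsilon,\mathcal R\rangle\Phi^\varepsilon$. It satisfies
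$$\varrho\le C\varepsilon\mu,\qquad|\Phi^\varepsilon-\varphi|_{(n_*+1)}+|\Lambda^\varepsilon-\lambda|_{(n_*+1)}\le C\varepsilon. \tag{18}$$

Both $w$ and $w'$ are $O(\varepsilon)$ in $D$. Therefore
$$w=\mathcal F(w)+O(\varepsilon\mu)=\varepsilon M^{-1}(i\varphi')+O(\varepsilon^2).$$
If all derivatives of $H$ vanish at $s$, then $\varphi'$ vanishes there to infinite order by (6). By induction, so does every iterate. This proves (a).

### Step 2: an almost conserved norm

Let $M^\varepsilon$ be the operator (4) of the new frame, and put $B=(M^\varepsilon-M)^\sharp$. By (18), $|B|_{(n_*+1)}\le C\varepsilon$ in $\mathcal B(\mathcal H^2)$. For small operator-valued functions $E$ with $\sigma E$ self-adjoint, define
$$\mathcal F(E)=-\frac{i\varepsilon}2\,\tilde S'\tilde S,\qquad\tilde S=\mathcal S(B+E).$$
From $\tilde S^2=1$ we get $\tilde S'\tilde S=-\tilde S\tilde S'$. It follows that $\sigma\mathcal F(E)$ is self-adjoint and that
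$$[\mathcal F(E),\tilde S]=-i\varepsilon\tilde S'. \tag{19}$$

For $n\ge n_*+1$, Lemma 3 and (15) give
$$|\mathcal F(0)|_{(n+1)}\le C\varepsilon|S'|_{(n+1)}+C\eta|\mathcal S(B)-S|_{(n)}\le C\varepsilon,$$
$$|\mathcal F(E_1)-\mathcal F(E_2)|_{(n+1)}\le C\eta|E_1-E_2|_{(n)}.$$
So (16) holds with $n_0=n_*+1$.

Let $E$ be the iterate in (17), and put $S^\varepsilon=\mathcal S(B+E)$. This involution commutes with $(M^\varepsilon)^\sharp+E$. By (19),
$$i\varepsilon(S^\varepsilon)'-[(M^\varepsilon)^\sharp,S^\varepsilon]=[E-\mathcal F(E),S^\varepsilon].$$
Hence Lemma 5 applies to the new frame with $\beta\le C\varepsilon\mu$.

### Step 3: nonlinear stability

Decompose the solution as in (8), using the new frame. Initially $\|u(0)\|_D\le C\delta$ and $|\theta(0)|\le C\varepsilon\delta$. Work on the maximal initial subinterval of $[0,T]$ on which the solution exists and
$$\|u\|_D\le\frac\varepsilon{1+T}. \tag{20}$$
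Since $(1+T)\mu\le\delta\le1$, we have $m(u)+\beta\le C\varepsilon/(1+T)$ there. By (9) and (13),
$$\|u(s)\|\le C\delta+\frac C{1+T}\int_0^s\|u\|.$$
Gronwall's inequality gives $\|u\|\le C\delta$.

Put $z=\delta+\varepsilon\|u'\|$. Equation (8) gives $z(0)\le C\delta$ and $\|u\|_D\le Cz$. By (9) and (14),
$$z(s)\le C\delta+C\int_0^s\Big(\frac z{1+T}+\|(M^\varepsilon)'u\|\Big).$$
In general $\|(M^\varepsilon)'u\|\le C\|u\|_D\le Cz$. If $H'$ is bounded on $\mathcal H$, then $\|(M^\varepsilon)'u\|\le C\|u\|\le C\delta$. In both cases Gronwall's inequality gives
$$\|u(s)\|_D\le C\omega(s)\delta .$$

For small $c$, this is at most half the bound in (20). By Lemma 1 and continuity, the solution exists and obeys these estimates on all of $[0,T]$. Since $|\nu(u)|\le C\|u\|\le C\delta$, part (b) follows.

For (c), let $\omega(T)\le\mu^{-1/4}$ and take $\delta=(1+T)\mu$. We may assume $1+T\le\omega(T)$. Then
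$$(1+T)\omega(T)\delta\le\mu^{1/4}\le c\varepsilon .$$
The total error in (b), including the phase, is at most $C\mu^{1/2}/\varepsilon\le\mu^{1/4}$.

Finally, suppose only $H\in C_b^\infty$. Fix $n_*$ independently of $\varepsilon$, and use the norms
$$|y|_{(n)}=\sup_s\sum_{j\le2n_*+3-n}\frac{\rho_0^j\|y^{(j)}(s)\|}{j!}.$$
The proof of Lemma 3 applies to these norms, and (15) holds with $\eta=C\varepsilon$. On balls of radius $O(\varepsilon)$, both iterations then contract by a factor $O(\varepsilon)$. Taking $n_*=k$ gives (17) with $\mu=\varepsilon^k$. The rest is unchanged. ∎

## 6. Proof of Theorem B

We use (8) in the stationary frame, with $u(0)=0$ and $\theta(0)=0$. By Lemmas 3 and 4, Lemma 5 applies with $S=S_s$ and $\beta\le C\varepsilon$. Put
$$Y(s)=2+\max_{\tau\le s}[u']_\tau .$$
Then $Y(0)\le C$.

Work on the maximal initial interval on which $\|u\|_D<\delta_1$ and $Y\le R$. Here $\delta_1$ is a small fixed constant, $R$ will be chosen later, and $\varepsilon R^3\le1$. Until $R$ is chosen, all constants are independent of it. By (8), (9) and the invertibility of $M$,
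$$\|u\|_D\le C\varepsilon Y. \tag{21}$$
The main task is to bound $Y$. Steps 1 and 4 follow the energy and phase arguments of [BS]. Steps 2 and 3 use a logarithmic estimate in the spirit of [BG, BGT].

### Step 1: the energy norm

Let $\|u\|_{\pm1/2}=\|(H_0+c_0)^{\pm1/2}u\|$. By interpolation, the form norms of the $H_s$ are uniformly equivalent, and $|\langle u,H'u\rangle|\le C\|u\|_{1/2}^2$.

Let $\Gamma$ be the primitive of $g$ with $\Gamma(0)=0$, and put
$$\mathcal E_s(\psi)=\langle\psi,H_s\psi\rangle+\int\Gamma(|\psi|^2),\qquad e=\mathcal E_s(\Psi)-\mathcal E_s(\varphi).$$
Using $h\varphi=0$, $\|y\|=1$ and (Pos), we find
$$\begin{aligned}e&=\langle u,hu\rangle+\int\Big(\Gamma(|y|^2)-\Gamma(|\varphi|^2)-g(|\varphi|^2)(|y|^2-|\varphi|^2)\Big)\\&=(u,Mu)+O(\|u\|_D\|u\|^2)\ \ge\ c\|u\|_{1/2}^2 .\end{aligned}$$
By (1), (3) and (6),
$$e'=\langle y,H'y\rangle-\langle\varphi,H'\varphi\rangle=-2(\varphi',Mu)+O(\|u\|_{1/2}^2).$$
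Insert $Mu=i\varepsilon u'+i\varepsilon\varphi'-N(u)$. Since $(\varphi',i\varphi')=0$, estimate (10) gives
$$\frac d{ds}\big[e+2\varepsilon(\varphi',iu)\big]\le C(\|u\|_{1/2}^2+\varepsilon^2).$$
After adding a large multiple of $\varepsilon^2$, the bracket dominates $c(\|u\|^2_{1/2}+\varepsilon^2)$. Gronwall's inequality and (8) yield
$$\|u\|_{1/2}+\varepsilon\|u'\|_{-1/2}\le C\varepsilon. \tag{22}$$

### Step 2: an averaged $L^\infty$ bound

Consider an interval $[s_0,s_0+\varepsilon\ell]$ with $\ell\le1$, on which $Y\le\bar Y\le R$. Put $U(t)=u(s_0+\varepsilon t)$ and $A=A_{s_0}$. By (22) and the inequality $\|v\|^2\le\|v\|_{1/2}\|v\|_{-1/2}$,
$$\|U(t)-U(t')\|\le C\varepsilon|t-t'|^{1/2}.$$
Write (8) as $i\partial_tU=AU+F_1+F_2$, where
$$F_1=(M_s-H_s+H_{s_0}-A)U+N(U)-r,\qquad F_2=(H_s-H_{s_0})U .$$
Then $\|F_1\|_{C^{1/2}([0,\ell];\mathcal H)}\le C\varepsilon$. By (21), $\|F_2\|\le C\varepsilon^2\bar Y$.

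Let $\Pi_k=\mathbf 1_{[2^k,2^{k+1})}(A)$ for $k\ge0$. Extend $F_1$ by constants outside $[0,\ell]$, and mollify it in time at scale $2^{-k}$. The result $F^k$ satisfies
$$\|F^k\|\le C\varepsilon,\qquad\|F_1-F^k\|+2^{-k}\|\partial_tF^k\|\le C\varepsilon2^{-k/2}.$$
The function $U_k=\Pi_k(U+A^{-1}F^k)$ solves
$$(i\partial_t-A)U_k=\Pi_k\big(F_1-F^k+iA^{-1}\partial_tF^k+F_2\big),$$
and $\|U_k(0)\|\le C\varepsilon2^{-k/2}$ by (22). Apply Duhamel's formula and (St). Since $\|\Pi_kA^{-1}F^k\|_\infty\le C\varepsilon$ by (2), we obtain
$$\int_0^\ell\|\Pi_kU\|_\infty\,dt\le C(\varepsilon+2^{k/2}\varepsilon^2\bar Y).$$

For high energies, (2) and (21) give
$$\|\mathbf 1_{[2^J,\infty)}(A)U\|_\infty\le C2^{-J/4}\varepsilon\bar Y .$$
Take $J=\lceil4\log_2\bar Y\rceil$ and sum over $k<J$. As $\varepsilon\bar Y^3\le1$,
$$\int_0^\ell\|U\|_\infty\,dt\le C\varepsilon\log_2\bar Y .$$
Any interval $[s_1,s_2]$ splits into at most $1+(s_2-s_1)/\varepsilon$ such intervals. Therefore
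$$\frac1\varepsilon\int_{s_1}^{s_2}\|u\|_\infty\,ds\le C(s_2-s_1+\varepsilon)\log_2Y(s_2). \tag{23}$$

### Step 3: the graph norm

By (9), (14), (21) and (22),
$$Y(s_2)-Y(s_1)\le C\int_{s_1}^{s_2}\big(1+\varepsilon^{-1}\|u\|_\infty\big)Y .$$
With (23), this gives
$$Y(s_2)-Y(s_1)\le C_0(s_2-s_1+\varepsilon)\,Y(s_2)\log_2Y(s_2).$$

Fix $k_0$ with $2^{k_0}\ge Y(0)$. Choose $k_1$ so that
$$\sum_{k=k_0}^{k_1-1}\frac1{2C_0(k+1)}>2,$$
and put $R=2^{k_1}$. Suppose $Y$ reaches $R$, and let $t_k$ be the first time at which $Y=2^k$. Then
$$t_{k+1}-t_k+\varepsilon\ge\frac1{2C_0(k+1)}.$$
Summing gives $1+k_1\varepsilon>2$, which is false for small $\varepsilon$.

So $Y<R$, and $\|u\|_D\le C\varepsilon<\delta_1/2$ by (21). By Lemma 1, the solution exists and satisfies this bound on $[0,1]$.

### Step 4: the phase

Put $\xi=M^{-1}QK\varphi\in C^1([0,1];D)$. By (8) and (10),
$$\nu(u)=(\xi,Mu)+O(\varepsilon^2)=\varepsilon\frac d{ds}(\xi,iu)+\varepsilon(\xi,i\varphi')+O(\varepsilon^2).$$
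Since $(\xi,i\varphi')=\zeta$, integration gives
$$\theta(s)=\int_0^s\lambda+\varepsilon\int_0^s\zeta+O(\varepsilon^2).$$
If $H$ and $\varphi$ are real, then $\xi$ is real, so $\zeta=0$. ∎

## 7. Verifying the hypotheses

### Operators

Let $\Omega\subset\mathbb R^d$ be open, with $d\le3$. Let $H^\flat=-\Delta+V$ be the Dirichlet form sum with $0\le V\in L^1_{\rm loc}$. Its heat kernel is dominated by the free one, so
$$\|e^{-tH^\flat}\|_{L^q\to L^\infty}\le Ct^{-d/(2q)}. \tag{24}$$
Write $u=e^{-\tau H^\flat}u+\int_0^\tau e^{-tH^\flat}H^\flat u\,dt$, and take $\tau=\|u\|/\|u\|_D\le1$. This gives (2). Hence (H) holds for $H_s=H^\flat+v_s$ with any real $v\in C_b^2(I;L^\infty)$.

Condition (H) also holds for the time-dependent subquadratic traps of [BS]. For these, $cW\le V_s+c_0\le CW$ with a fixed $W\ge1$, the map $s\mapsto V_s/W$ is $C^2$ into $L^\infty$, and each spatial derivative of $V_s$ of order at least two is uniformly bounded. With $U=V_s+c_0$, on the core $C_c^\infty(\mathbb R^3)$,
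$$\|(-\Delta+U)u\|^2=\|\Delta u\|^2+\|Uu\|^2+2\int U|\nabla u|^2-\int(\Delta U)|u|^2 .$$
So $D=\{u\in H^2:Wu\in L^2\}$, with uniformly equivalent graph norms.

For $d\le2$, (St) follows at once from (24) with $q=2$ and $t=1/E$, taking $A_s=H^\flat+1$. For $d=3$, suppose that $A=H^\flat+1$ satisfies
$$\|e^{-itA}w\|_{L^p([0,1];L^q)}\le C\|A^lw\|,\qquad\frac2p+\frac3q=\frac32,\qquad0\le l\le\frac1p-\frac14 .$$
By (24), the left side of (St) is then at most $CE^{3/(2q)+l}\|w\|\le CE^{1/2}\|w\|$. On $\mathbb R^3$ this Strichartz estimate is known in the following cases.

* $V$ is smooth, with bounded derivatives of every order at least two. This includes $V=0$. Fujiwara's short-time dispersive bound [F] gives the estimate with $l=0$ and $(p,q)=(4,3)$. The constant depends only on the derivative bounds, so it is uniform for the time-dependent traps above.
* $V$ is smooth, $V\simeq\langle x\rangle^m$ at infinity with $m>2$, and $|\partial^jV|\le C_j\langle x\rangle^{m-|j|}$ for all multi-indices $j$. By [YZ], the inequality holds for admissible $p>2$ and any $l>\frac1p(\frac12-\frac1m)$. Choose $2<p<2+4/m$.

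Condition (St) is unaffected by bounded perturbations. So it holds for every $V_s\in C^2([0,1];L^\infty(\mathbb R^3))$, and in both unconditional settings of [BS].

### Branches

**Proposition 6 (repulsive ground states of any size).** *Let $H_s$ be one of the Schrödinger operators above, with $\Omega$ connected. Let $g(\rho)=b\rho$ with $b>0$. The positive minimizers of $\mathcal E_s$ on the unit sphere form a branch satisfying (Pos) in each of the following cases.*

*(i) $I=[0,1]$, and for each $s$ there is a minimizer whose Lagrange multiplier lies below the essential spectrum of $H_s$. This is automatic if $H_s$ has compact resolvent.*

*(ii) $I=[0,\infty)$ and $H_s=H^\flat+v_s$, where $H^\flat$ has compact resolvent.*

*Proof.* With compact resolvent, minimizers exist by the direct method. A minimizer $\varphi$ may be taken nonnegative. It lies in $H^1_0\subset L^6$, so its Euler–Lagrange equation gives $\varphi\in D$.

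By (2), $\varphi^2(H_s+c_0)^{-1}$ is Hilbert–Schmidt. Hence $0$ is an eigenvalue of $h$ below its essential spectrum. By the Perron–Frobenius theorem it is the lowest eigenvalue and is simple. Since $K\ge0$, the inequality in (Pos) holds at each $s$.

The implicit function theorem now continues $(\varphi,\lambda)$ to a local $C^1$ curve of real normalized stationary states. Along this curve, $0$ remains the simple lowest eigenvalue of $h$. For unit vectors $\psi$,
$$\mathcal E_s(\psi)-\mathcal E_s(\varphi)=\langle\psi,h\psi\rangle+\tfrac b2\big\||\psi|^2-\varphi^2\big\|^2 .$$
So the curve consists of the minimizers, which are unique up to phase. In case (i), compactness of $[0,1]$ makes all bounds uniform.

In case (ii), a fixed trial function bounds the minimal energies. This bounds the form norm of $\varphi_s$, then $\lambda_s$, and then $\|\varphi_s\|_D$. Thus $h=H^\flat+U_s$ with $U_s$ bounded in $L^\infty$.

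Suppose the spectral gap of $h$ tends to zero along a sequence $s_n$. Pass to a subsequence with $U_{s_n}\to U$ weak-$*$. By compactness, the operators $(H^\flat+1)^{-1/2}U_{s_n}(H^\flat+1)^{-1/2}$ converge in norm. So the two lowest eigenvalues converge to those of $H^\flat+U$. These are distinct by Perron–Frobenius, a contradiction. ∎

The Corollary follows from Proposition 6(ii), Lemma 4, and Theorem A(a),(c). Proposition 6(i) and Theorem B give the graph-norm versions of the two unconditional theorems of [BS].

**Proposition 7 (either sign, and excited states).** *Let $I=[0,1]$ and $g=bg_0$, with $g_0$ a fixed real polynomial. Let $e_s$ be a simple eigenvalue of $H_s$, continuous in $s$, such that*
$$|e+\tilde e-2e_s|\ge\gamma>0\qquad\text{for all }e,\tilde e\in\operatorname{spec}(H_s)\setminus\{e_s\}.$$
*For small $|b|$, independent of $\varepsilon$, the linear eigenfunctions continue to a branch satisfying (Kr). If $e_s$ is the bottom of the spectrum, the branch satisfies (Pos).*

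*Proof.* Taking $e=\tilde e$ shows that $e_s$ is uniformly isolated. So it has a normalized eigenvector $f_s$ which is $C^1$ in $D$. Apply the implicit function theorem at $b=0$ to the system
$$H_s\psi+bg_0(|\psi|^2/\|\psi\|^2)\psi=\lambda\psi,\qquad\langle f_s,\psi\rangle=1,$$
with unknowns $(\psi,\lambda)\in D\times\mathbb C$. The resulting $\lambda$ is real, as one sees by pairing the equation with $\psi$. Normalizing $\psi$ and adjusting its phase gives a branch.

At $b=0$, condition (Kr) holds with $S=\sigma$ and large $\kappa$, since
$$\Sigma_s^+=-\Sigma_s^-=\big(\operatorname{spec}(H_s-e_s)\setminus\{0\}\big)\cup\{\kappa\}.$$
The operator $M_s$ differs from its value at $b=0$ by $O(|b|)$ in operator norm. Lemma 3(i) therefore gives (Kr) for small $|b|$. If $e_s$ is the bottom of the spectrum, the same perturbation bound gives (Pos). ∎

Proposition 7 and Theorem B give the $O(\varepsilon)$ estimate of [GG] in $H^2(\mathbb R^3)$, with the exact phase $\exp(-\frac i\varepsilon\int_0^s\lambda)$. The only assumptions on the potential are that $V\in C^2([0,1];L^\infty)$ and that the bottom of the spectrum of $-\Delta+V_s$ is a uniformly isolated eigenvalue.
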